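\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{prob}{Problem}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}\par\medskip}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\C}{{\cal C}}
\newcommand{\F}{{\cal F}}

\begin{document}

\title{A short proof that almost all graphs are avoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $H$ on $k$ vertices is {\em avoidable} if every red-blue coloring of the
edges of $K_n$ admits edge-disjoint copies of $K_k$ that cover all but $o(n^2)$
edges, none of them having $H$ as its blue graph. Yuster proved that almost all
graphs are avoidable, using the asymmetry of all large subgraphs of a random
graph.

We give a short proof that looks only at degrees: $H$ is avoidable whenever no
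degree occurs in it more than $k/30$ times. The proof is an elementary
redistribution of weights on $k+3$ vertices, followed by a standard rounding
step. We also give a short proof of Yuster's theorem that the family of Eulerian
colorings is avoidable.
\end{abstract}

\section{Introduction}

We identify a red-blue coloring of the edges of a complete graph with its blue
graph. For $k \ge 3$, let $\C(k)$ denote the set of graphs on $k$ vertices, up to
isomorphism.

A {\em packing} of an $n$-vertex graph $G$ is a collection of $k$-subsets of
$V(G)$, any two of which share at most one vertex. It has at most
$\binom n2/\binom k2$ members, and Erd\H{o}s and Hanani \cite{EH} showed that for
fixed $k$ this bound is attained asymptotically. Yuster \cite{Y} asked which
graphs can be kept from appearing as the pieces of such a packing. For
$\F \subseteq \C(k)$, call a packing {\em $\F$-free} if $G[K] \notin \F$ for each
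of its members $K$. The family $\F$ is {\em avoidable} if for every
$\epsilon>0$ and all sufficiently large $n$, every graph on $n$ vertices has an
$\F$-free packing of size at least $(1-\epsilon)\binom n2/\binom k2$. A graph $H$
is avoidable if $\{H\}$ is.

Write ${\cal U}(k)$ for the set of graphs in $\C(k)$ that are not avoidable. It
contains $K_k$, $K_{1,k-1}$ and their complements \cite{Y}. Our purpose is to
give a simple proof of the main theorem of \cite{Y}.

\begin{theorem}[Yuster]\label{t:main}
$|{\cal U}(k)| = o(|\C(k)|)$.
\end{theorem}

The proof in \cite{Y}, which is the only one we know of, first shows that in a
random graph the induced subgraphs on at least $0.94k$ vertices are almost surely
asymmetric and pairwise non-isomorphic. This bounds their density in any host
graph, so that the lines of a randomly placed projective plane can miss them. A
plane of suitable order comes from a theorem on gaps between primes \cite{BHP}.
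Wilson's theorem \cite{W} then leads to a fractional packing, which is rounded by
a theorem \cite{HR,Y05} that combines the regularity lemma with the R\"odl nibble.

Of these ingredients we keep the passage through fractional packings and the
nibble. We deduce Theorem \ref{t:main} from the following sufficient condition,
which a single union bound verifies for random graphs.

\begin{theorem}\label{t:deg}
If no degree occurs more than $k/30$ times in $H \in \C(k)$, then $H$ is
avoidable.
\end{theorem}

The idea is to work in a host graph with just $k+3$ vertices, where a piece is
the complement of a triple. Counting edges shows that each pair lies in few
triples whose complement induces $H$. We can therefore start from the uniform
weighting and move all weight off those triples by local switches.

The second main result of \cite{Y} also has a short proof. For
$S \subseteq \{0,\ldots,k-1\}$, let $\F(S,k)$ consist of the graphs in $\C(k)$ all
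of whose degrees lie in $S$. The family in the next theorem contains every
coloring in which both color classes are connected Eulerian graphs.

\begin{theorem}[Yuster]\label{t:euler}
If $k \ge 3$ is odd, then $\F(\{2,4,\ldots,k-3\},k)$ is avoidable.
\end{theorem}

Section 2 reduces avoidability to a fractional problem on a bounded number of
vertices. Theorems \ref{t:deg} and \ref{t:main} are proved in Section 3, and
Theorem \ref{t:euler} in Section 4. Section 5 records two further consequences
of the argument and an open problem.

\section{Fractional packings}

An {\em $\F$-free fractional packing} of $G$ assigns a weight $\phi(K) \ge 0$ to
each $k$-set $K \subseteq V(G)$, so that $\phi(K)=0$ whenever $G[K] \in \F$ and
the sets containing any given pair of vertices have total weight at most $1$. Its
{\em size} is $\sum_K \phi(K)$. If every pair receives weight exactly $1$, then
$\phi$ is a {\em fractional decomposition}, and its size is
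$\binom{|V(G)|}{2}/\binom k2$.

We use the nibble in the form of Kahn's weighted version of the
Frankl--R\"odl--Pippenger theorem \cite[Theorem 1.2]{K}.

\begin{lemma}[Kahn]\label{l:kahn}
For every integer $r \ge 2$ and every $\epsilon>0$ there is $\delta>0$ with the
following property. Let the edges of an $r$-uniform hypergraph have nonnegative
weights with sum $W$. If the edges containing any one vertex have total weight at
most $1$, and those containing any two distinct vertices have total weight at
most $\delta$, then the hypergraph has a matching of size at least
$(1-\epsilon)W$.
\end{lemma}

Averaging over small vertex sets makes the last hypothesis automatic. Such
averaging is standard. It is used for packings of two-colored complete graphs in
\cite{KS}, and together with Kahn's theorem in \cite{KM}.

\begin{lemma}\label{l:round}
Let $\F \subseteq \C(k)$. Suppose that for every $\epsilon>0$ there is $m \ge k$
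such that every graph on $m$ vertices has an $\F$-free fractional packing of size
at least $(1-\epsilon)\binom m2/\binom k2$. Then $\F$ is avoidable.
\end{lemma}
\Proof
Fix $\epsilon \in (0,1)$ and the corresponding $m$, and let $G$ have $n \ge m$
vertices. For each $m$-set $M \subseteq V(G)$ take such a fractional packing
$\phi_M$ of $G[M]$, extended by zero, and put
$$
\phi=\binom{n-2}{m-2}^{-1}\sum_M \phi_M\;.
$$
Each pair lies in $\binom{n-2}{m-2}$ sets $M$, so $\phi$ is an $\F$-free
fractional packing of $G$ of size at least $(1-\epsilon)\binom n2/\binom k2$. The
$k$-sets containing three given vertices have total weight at most
$\binom{n-3}{m-3}/\binom{n-2}{m-2}=(m-2)/(n-2)$, which tends to zero. Regard each
$k$-set as a hyperedge consisting of its $\binom k2$ pairs. Two distinct pairs
span at least three vertices, so for large $n$ Lemma \ref{l:kahn} gives an
$\F$-free packing of size at least $(1-\epsilon)^2\binom n2/\binom k2$.
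\qed

\section{Almost all graphs are avoidable}

\subsection{Fractional decompositions on $k+3$ vertices}

The switch used below is the classical octahedron trade of design theory (see
\cite{GJ}), and correcting a uniform weighting by local moves is a familiar method
\cite{BKLMO,D}. Up to scaling, the weights that we put on triples form a
fractional Steiner triple system in a hypergraph of large codegree. Such systems
were obtained, with better constants, by Lee \cite{L}, by Zheng \cite{Z}, and by
Delcourt, Lesgourgues and Postle \cite{DLP}. Any positive constant serves our
purpose, and this permits a brief direct argument.

\begin{lemma}\label{l:switch}
Let $k \ge 20$ and $\F \subseteq \C(k)$. Suppose that every graph $J$ on $k+1$
vertices has at most $k/10$ vertices $v$ with $J-v \in \F$. Then $\F$ is
avoidable.
\end{lemma}
\Proof
By Lemma \ref{l:round} it suffices to find an $\F$-free fractional decomposition
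of an arbitrary graph $G$ on $k+3$ vertices. Call a triple $T \subseteq V(G)$
{\em bad} if $G-T \in \F$, and {\em good} otherwise. The hypothesis, applied to
$J=G-\{x,y\}$, says that each pair $\{x,y\}$ lies in at most $k/10$ bad triples.

For each bad triple $B$ fix an ordering $a,b,c$ of its vertices. An
{\em octahedron on $B$} is a sequence $a',b',c'$ of distinct vertices outside $B$
such that $B$ is the only bad triple among the eight {\em faces}
\begin{gather}
abc,\quad ab'c',\quad a'bc',\quad a'b'c, \label{e:minus}\\
a'bc,\quad ab'c,\quad abc',\quad a'b'c'. \label{e:plus}
\end{gather}
When $a',b',c'$ are chosen in turn, they complete one, two and four faces
respectively, and each face rules out at most $k/10$ choices. Hence the number
$N_B$ of octahedra on $B$ satisfies
$$
N_B \ge \Big(k-\frac{k}{10}\Big)\Big(k-1-\frac{2k}{10}\Big)
\Big(k-2-\frac{4k}{10}\Big)
\ge \frac{9k}{10}\cdot\frac{3k}{4}\cdot\frac{k}{2} > \frac{k^3}{3}\;.
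$$

Give every triple weight $1$. Then, for every bad $B$ and every octahedron on
$B$, perform a {\em switch}: subtract $1/N_B$ from the faces in (\ref{e:minus})
and add $1/N_B$ to those in (\ref{e:plus}). The resulting weighting $w$ has three
properties.

\begin{enumerate}
\item[P1.] {\em Bad triples have weight $0$.}
A bad triple $B$ is affected only by its own $N_B$ switches.

\item[P2.] {\em Good triples have positive weight.}
A good triple $T$ loses weight only in switches on bad triples $B$ with
$|B \cap T|=1$. There are at most $\frac12\cdot 3k\cdot\frac{k}{10}$ such $B$,
since each contains two of the $3k$ pairs that meet $T$ in one vertex. Given $B$,
there are two ways to match $T \setminus B$ with $B \setminus T$ as primed and
unprimed vertices, and at most $k$ choices for the remaining primed vertex. So
$T$ loses weight in at most $3k^3/10$ switches, and it loses less than $3/k^3$ in
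each.

\item[P3.] {\em The triples disjoint from any given pair $\{x,y\}$ have total
weight $\binom{k+1}{3}$.}
This holds at the start. In any switch, $\{x,y\}$ misses one of $\{a,a'\}$,
$\{b,b'\}$, $\{c,c'\}$. Exchanging the two vertices of that pair matches the
faces in (\ref{e:minus}) that miss $\{x,y\}$ with the faces in (\ref{e:plus})
that miss $\{x,y\}$. So the total does not change.
\end{enumerate}
Thus $\phi(K)=w(V(G)\setminus K)/\binom{k+1}{3}$ is an $\F$-free fractional
decomposition of $G$.
\qed

\subsection{Graphs with no frequent degree}

\noindent{\bf Proof of Theorem \ref{t:deg}.}\ \
The hypothesis forces $k \ge 30$. Let $J$ have $k+1$ vertices and let
$D=\{v : J-v \cong H\}$. Every vertex of $D$ has degree $d=e(J)-e(H)$ in $J$,
where $e(\cdot)$ counts edges. If $u \in D$, then the other vertices of $D$ have
degree $d$ or $d-1$ in $J-u$, which is a copy of $H$. Hence
$|D| \le 1+2k/30 \le k/10$, and Lemma \ref{l:switch} applies to $\F=\{H\}$.
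\qed

\noindent{\bf Proof of Theorem \ref{t:main}.}\ \
Let $H$ be a uniformly random graph on $\{1,\ldots,k\}$ and put
$s=\lceil k/30 \rceil$. Fix a set of $s$ vertices and condition on the edges
inside it. The degrees of these vertices are now independent, and each is a
constant plus a ${\rm Bin}(k-s,1/2)$ variable, so it takes any given value with
probability at most $(k-s)^{-1/2}$. By the union bound, the probability that some
$s$ vertices have equal degrees is at most
$$
2^k (k-s)^{-(s-1)/2} = k^{-(1/60-o(1))k}=o(1)\;.
$$
By Theorem \ref{t:deg}, this bounds the proportion of labeled graphs that are not
avoidable.

An isomorphism class contains at most $k!$ labeled graphs, so at least
$(1-o(1))2^{\binom k2}/k!$ classes are avoidable. The theorem follows from
P\'olya's classical estimate $|\C(k)|=(1+o(1))2^{\binom k2}/k!$; see
\cite[Chapter 9]{HP}.
\qed

\section{Proof of Theorem \ref{t:euler}}

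\subsection{A sufficient condition from pairwise independence}

As in \cite{Y}, we control the degree of one distinguished vertex in each piece.
The next lemma is \cite[Theorem 4]{Y} in probabilistic form.\footnote{Given a
nonnegative solution $(p_i)_{i \notin S}$ of the linear system stated there, give
probability $p_i x^i(1-x)^{k-1-i}/(k-3)!$ to each vector with sum $i \notin S$.
The three equations say that any two coordinates are independent with mean $x$.
The cases $x=0,1$ follow from $0<x<1$ by compactness.} In this form it needs
almost no calculation.

\begin{lemma}\label{l:pairwise}
Suppose that for every $x \in [0,1]$ there are pairwise independent
$\{0,1\}$-valued random variables $\xi_1,\ldots,\xi_{k-1}$, each with mean $x$,
whose sum never lies in $S$. Then $\F(S,k)$ is avoidable.
\end{lemma}
\Proof
Let $G$ have $m \ge k$ vertices. Choose a uniformly random vertex $v_0$, and
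sample $\xi_1,\ldots,\xi_{k-1}$ with $x=d(v_0)/m$. Given these, choose
$v_1,\ldots,v_{k-1}$ independently, with $v_i$ uniform in the neighborhood
$N(v_0)$ if $\xi_i=1$ and uniform in $V(G)\setminus N(v_0)$ if $\xi_i=0$.
Conditional on $v_0$ alone, any two of $v_1,\ldots,v_{k-1}$ are independent and
uniform in $V(G)$. Hence $v_0,\ldots,v_{k-1}$ are pairwise independent and
uniform. For a $k$-set $K$ put
$$
\phi(K)=\frac{m^2}{k(k-1)}\Pr\big[\{v_0,\ldots,v_{k-1}\}=K\big]\;.
$$
Two given distinct vertices both appear among the $v_i$ with probability at most
$k(k-1)/m^2$, so every pair receives weight at most $1$. The $v_i$ are distinct
with probability at least $1-\binom k2/m$, so $\phi$ has size
$(1-o_m(1))\binom m2/\binom k2$, uniformly in $G$. When they are distinct, $v_0$
has degree $\sum_i \xi_i \notin S$ in the graph they induce. Thus $\phi$ is
$\F(S,k)$-free, and Lemma \ref{l:round} applies.
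\qed

\subsection{An explicit distribution}

In \cite{Y} the condition is verified through Farkas' Lemma. We write down a
solution instead.

\medskip
\noindent{\bf Proof of Theorem \ref{t:euler}.}\ \
The family is empty for $k=3$, so let $k \ge 5$. For $x \in [0,1]$ put
$\theta=(1-2x)^{k-3}$, which is nonnegative because $k$ is odd. Give each vector
in $\{0,1\}^{k-1}$ with odd sum $i$ the weight $x^i(1-x)^{k-1-i}$. Give the
all-one vector weight $\theta x^2$, the all-zero vector weight $\theta(1-x)^2$,
and all other vectors weight $0$.

A ${\rm Bin}(k-3,x)$ variable is even with probability $\lambda=(1+\theta)/2$ and
odd with probability $\lambda-\theta$. So the vectors with two specified
coordinates equal to $(1,1)$ have total weight
$(\lambda-\theta)x^2+\theta x^2=\lambda x^2$. In the same way $(0,0)$ has weight
$\lambda(1-x)^2$, while $(1,0)$ and $(0,1)$ each have weight $\lambda x(1-x)$.
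After division by $\lambda$ we have a probability distribution whose coordinates
are pairwise independent with mean $x$. Their sum is always odd, $0$ or $k-1$, so
Lemma \ref{l:pairwise} completes the proof.
\qed

\section{Concluding remarks and open problems}

In \cite{Y}, Theorem \ref{t:main} is derived from a sufficient condition (Lemma
3.6 there) which asks, for fixed $\gamma>0$ and large $k$, that all induced
subgraphs on at least $(1-\gamma)k$ vertices be asymmetric and pairwise
non-isomorphic. Lemma \ref{l:switch} recovers that result too, and shows that
only the subgraphs on $k-1$ vertices are needed.

\begin{prop}
Let $H \in \C(k)$ with $k \ge 20$. If the $k$ graphs $H-v$ have no nontrivial
automorphisms and are pairwise non-isomorphic, then $H$ is avoidable.
\end{prop}
\Proof
By Lemma \ref{l:switch} it suffices to rule out a graph $J$ with distinct
vertices $v_1,v_2,v_3$ and isomorphisms $f_i:J-v_i \to H$. For $i \ne j$, the map
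$f_jf_i^{-1}$ is an isomorphism from $H-f_i(v_j)$ to $H-f_j(v_i)$. The hypothesis
therefore gives $f_i(v_j)=f_j(v_i)$, and $f_i=f_j$ outside $\{v_i,v_j\}$. But
then $f_3(v_1)=f_2(v_1)=f_1(v_2)=f_3(v_2)$, although $f_3$ is injective.
\qed

Theorem \ref{t:main} excludes one graph at a time. Reading the proof of Theorem
\ref{t:deg} modulo $31$ shows that a positive proportion of all graphs can be
excluded at once.

\begin{prop}
All but $o(|\C(k)|)$ members of $\C(k)$ lie in the union of $31$ avoidable
families.
\end{prop}
\Proof
Let $k \ge 30$. For $j \in \mathbb{Z}_{31}$, let $\F_j$ consist of the graphs
$H \in \C(k)$ with $e(H) \equiv j$ in which each residue modulo $31$ is the degree
of at most $k/30$ vertices. If $J-v \in \F_j$, then $v$ has degree congruent to
$d=e(J)-j$ in $J$. After one such vertex is deleted, the others have degree
congruent to $d$ or $d-1$ in a member of $\F_j$. So there are at most
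$1+2k/30 \le k/10$ of them in all, and $\F_j$ is avoidable by Lemma
\ref{l:switch}.

In a random graph, the degrees of two given vertices are independent shifted
binomials once we condition on their adjacency. Their residues are thus
asymptotically uniform in $\mathbb{Z}_{31}^2$. The number of vertices whose degree
has a given residue therefore has mean $(1/31+o(1))k$ and variance $o(k^2)$. By
Chebyshev's inequality, almost every labeled graph lies in some $\F_j$. We pass
to isomorphism classes as in the proof of Theorem \ref{t:main}.
\qed

Lemma \ref{l:switch} says nothing about a graph such as the path on $k$ vertices,
which is obtained from $C_{k+1}$ by deleting any vertex. We do not know the
answer to the following case of the classification problem posed in \cite{Y}.

\begin{prob}
For all sufficiently large $k$, does ${\cal U}(k)$ consist only of $K_k$,
$K_{1,k-1}$ and their complements?
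\end{prob}

\end{document}
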